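\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hY}{\widehat{Y}}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Monotone six-manifolds with semifree circle actions]{A short classification of monotone symplectic six-manifolds with semifree circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cho's theorem that a closed monotone symplectic six-manifold with a semifree Hamiltonian circle action is equivariantly symplectomorphic to a Fano threefold. The manifold is determined by two divisor classes on a del Pezzo surface and the dimensions of its extrema, and one construction produces the threefold from this information. We also count the types and find $96$, one more than originally stated.
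\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In three papers \cite{Cho1,Cho2,Cho3}, Cho established a strong form of the conjecture of Fine and Panov \cite{FP} for circle actions that are \emph{semifree}, that is, free off the fixed point set. His proof lists the possible fixed point data, finds a Fano threefold for each entry, and applies a uniqueness theorem of Gonzalez \cite{G}. Kessler and Wardenski \cite{KW} later found counterexamples to that uniqueness theorem and proved a variant which suffices for Cho's purpose. To our knowledge, these works together form the only existing proof of the following result. We give a proof that depends on none of them.

\begin{theorem}\label{main}
Every closed monotone symplectic six-manifold $(M,\omega)$ with a semifree Hamiltonian circle action is $S^1$-equivariantly symplectomorphic to a K\"ahler Fano manifold with a holomorphic Hamiltonian circle action. The number of types is $19+21+56$.
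\end{theorem}

As in \cite{Cho3}, $M$ is connected, the action is nontrivial, $\omega$ is scaled so that $[\omega]=c_1(TM)$, and types are counted up to equivariant symplectomorphism and reversal of the action. The summands count the actions with an isolated extremum, those with two extremal surfaces, and the rest. The arXiv version of \cite{Cho3} gives $18$ for the first summand. Our proof shows that this number must be corrected to $19$; see Example \ref{extra}.

\subsection{Summary of classification}

Let $r_-$ and $r_+$ be the complex codimensions of the minimal and maximal fixed components. For a suitable moment map, the reduced space at level zero is a del Pezzo surface $S$. Let $-B_-$ and $B_+$ be the Euler classes of the levels just below and just above zero. We show that the \emph{central datum} $(S;r_-,B_-;r_+,B_+)$ is a complete invariant, and that the data which occur are exactly those of Definition \ref{datum}. Table \ref{count} gives their number. Here $X_k$ is the blow-up of $\pp^2$ at $k$ general points.

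\begin{table}[h]
\begin{tabular}{|c||c|c|c||c||c|c|}
\hline
$S\ \backslash\ (r_-,r_+)$ & $(3,3)$ & $(3,2)$ & $(3,1)$ & $(2,2)$ & $(2,1)$ & $(1,1)$\\ \hline\hline
$\pp^2$ & 1&0&4&0&0&9\\ \hline
$\pp^1\times\pp^1$ & 0&0&0&4&9&13\\ \hline
$X_1$ & 1&3&5&2&7&7\\ \hline
$X_2$ & 0&2&1&9&3&1\\ \hline
$X_3$ & 1&1&0&5&1&1\\ \hline
$X_4$ & 0&0&0&1&0&1\\ \hline
$X_5,\dots,X_8$ & 0&0&0&0&0&4\\ \hline\hline
total & 3&6&10&21&20&36\\ \hline
\end{tabular}
\medskip
\caption{Number of central data}\label{count}
\end{table}

\subsection{Sketch of the proof}

There are three steps, and none of them uses a list of types.
\begin{itemize}
\item (\textbf{Step 1}) We extract the central datum. The fixed surface $Z$ at level zero has class $B_-+B_+$. The positivity of its area bounds the topology of $S$ and of $Z$.
\item (\textbf{Step 2}) Given a datum, we compactify the threefold $\{xy=s_Z\}\subset B_-\oplus B_+$, where $s_Z$ is an equation of $Z$, and show that the result is Fano. This replaces the search for examples one at a time.
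\item (\textbf{Step 3}) Given two manifolds with the same datum, we compare them near each level separately, by maps that need only be close to symplectic. These maps are easy to splice, and Moser's argument corrects the result.
\end{itemize}

Several ideas come from earlier work. The use of the monotone reduced space, of isotopy theorems for $Z$, and of a separate argument for products is Cho's. Gluing by connectedness of symplectomorphism groups appears in \cite{G,McD3}. Moment-preserving diffeomorphisms followed by a Moser argument are used by Karshon and Tolman \cite{KT}, and almost symplectic maps are used for gluing in \cite{KW}. Unlike \cite{KW}, we never have to extend a given isomorphism across a critical level. Describing a $\C^*$-variety by divisors on a quotient is a standard technique \cite{AH}, and for $r_\pm=1$ Step 2 gives a blown-up $\pp^1$-bundle as in Casagrande and Druel \cite{CD}. The deep results we quote all concern four-manifolds and are stated in Section \ref{four}.

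Section \ref{prelim} contains background. Step 1 is carried out in Section \ref{secdata}. Section \ref{seclist} derives Table \ref{count} and is needed only for the number of types. Steps 2 and 3 occupy Sections \ref{secfano} and \ref{secmain}.

\section{Notations and Preliminaries}\label{prelim}

\subsection{Notations}

Let $(M,\omega)$ be as in Theorem \ref{main}, with moment map $H$. We take $S^1=\R/\Z$, so that the action of weight one on $\C$ has moment map $\pi|z|^2$. We write $(M_t,\omega_t)$ for the reduced space $H^{-1}(t)/S^1$. For regular $t$, the Euler class of $P_t:=H^{-1}(t)\to M_t$ is denoted by $e_t$. Recall that the levels of $H$ are connected and that its only local extrema are the global ones. Cohomology is integral unless stated otherwise, and surfaces are identified with their dual classes.

\subsection{Balanced moment map}

The following normalization is standard.

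\begin{lemma}\label{balanced}
After adding a constant to $H$, its value at each fixed point is minus the sum of the weights, and
\begin{equation}\label{DH}
[\omega_t]=c_1(TM_t)-t\,e_t\qquad\text{for every regular value }t.
\end{equation}
\end{lemma}

\begin{proof}
The equivariant extension of $[\omega]$ defined by $H$ and the equivariant first Chern class have the same image in $H^2(M;\R)$. Hence they differ by an element of $H^2(BS^1;\R)$, and adding a constant to $H$ makes them equal. Restrict this equality to a fixed point, and to a regular level, on which $TM$ is the sum of the pullback of $TM_t$ and a trivial line bundle.
\end{proof}

All weights lie in $\{0,\pm1\}$. Thus $H(M)=[-r_-,r_+]$, and a non-extremal fixed component is a point with weights $(1,1,-1)$ at level $-1$, a surface with weights $(1,0,-1)$ at level $0$, or a point with weights $(1,-1,-1)$ at level $1$. Let $Z$ be the fixed set at level $0$. It may be empty or disconnected.

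\subsection{Topology of reduced spaces}\label{model}

Let $C$ be a fixed component at level $c$. Its normal bundle is a sum $V\oplus L$ of Hermitian bundles of weights $1$ and $-1$. By the equivariant neighborhood theorem we may fix an identification, near $C$, in which
\[
H=c+\pi(|v|^2-|w|^2),\qquad \omega=\omega|_C+d\lambda_V+d\lambda_L .
\]
Here $\lambda_V$ and $\lambda_L$ are the fiberwise radial Liouville forms, extended by unitary connections.

Suppose that $L$ has rank one. On a level $t\le c$ write $w=|w|\hat w$ with $|\hat w|=1$, and put $u=v\otimes\hat w\in V\otimes L$. Then $(u,t)$ are coordinates on the orbit space, and
\[
\lambda_V(v)+\lambda_L(w)=\lambda_{V\otimes L}(u)+\tfrac{c-t}{\pi}\,\lambda_L(\hat w).
\]
So the spaces $(M_t,\omega_t)$, $c-\epsilon<t\le c$, form a smooth family of symplectic manifolds, including $t=c$. In $M_c$, the component $C$ is symplectic, with symplectic normal bundle $V\otimes L$. The bundles $P_t$ extend to a circle bundle $P_c\to M_c$, given near $C$ by the pairs $(u,\hat w)$. Collapsing its fibers over the fixed set gives $H^{-1}(c)$.

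If $V$ has rank one, the same holds for $t\ge c$. At $c=0$ both descriptions apply and give the same coordinate $u$. We may therefore identify $H^2(M_t)$ with $H^2(M_0)$ for $|t|<1$.

We also use the wall-crossing rules of Guillemin and Sternberg \cite{GS}. When $t$ increases through $0$, the Euler class increases by $Z$. When $t$ increases through a non-extremal level $-1$, the reduced space is blown up at the fixed points, and the Euler class increases by the sum of the exceptional spheres $\{w=0\}$. Reversing the action gives the rule at level $1$.

\subsection{Del Pezzo surfaces}\label{four}

A del Pezzo surface $S$ is $\pp^2$, $\pp^1\times\pp^1$, or $X_k$ with $1\le k\le8$; see \cite[Chapter 8]{D}. We denote its canonical class by $K$, identify line bundles with their classes, and equip $S$ with a K\"ahler form in the class $-K$. The \emph{degree} of a class $B$ is $-K\cdot B$, and $h$ is the class of a line. A class is \emph{exceptional} if it has degree $1$ and square $-1$. Each such class contains a unique $(-1)$-curve.

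The cone of curves of $S$ is generated by finitely many smooth rational curves of square at least $-1$, and by the $(-1)$-curves if $b_2(S)\ge3$. These generators have nonzero Gromov--Witten invariants \cite{Gr,McD1}. Hence they have $J$-holomorphic representatives, possibly reducible, whenever $J$ is tamed by a form deformation equivalent to the K\"ahler form. In particular, an integral class containing such a form is ample.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite{OO,McD2} A closed connected symplectic four-manifold whose symplectic class is $c_1$ is symplectomorphic to a del Pezzo surface.
\item \cite{McD2,LL,LW} Let $N,N'$ be symplectic manifolds diffeomorphic to del Pezzo surfaces. Every isometry $H^2(N')\to H^2(N)$ preserving the symplectic class and $c_1$ is induced by a symplectomorphism.
\item \cite{Gr,AM,LLW} If moreover $b_2(N)\le5$, the group of symplectomorphisms of $N$ acting trivially on homology is path-connected.
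\item \cite[Theorems B and C, and the remark after Theorem B]{ST} A connected symplectic surface of class $jh$, $j\le4$, in $\pp^2$, or of bidegree $(2,2)$ in $\pp^1\times\pp^1$, is isotopic through symplectic surfaces to a holomorphic curve.
\item \cite[Proposition 0.3]{ST} An isotopy of closed symplectic surfaces in a symplectic four-manifold is induced by a Hamiltonian isotopy.
\end{enumerate}
\end{theorem}

\section{Central data}\label{secdata}

In this section we attach to $M$ an algebraic datum. We write $\pp(V)$ for the bundle of lines in $V$, and $b$ for the class of $\OO_{\pp(V)}(1)$. Pullbacks are omitted from the notation.

\begin{definition}\label{datum}
A \emph{cap} on a del Pezzo surface $S$ is a pair $(r,B)\in\{1,2,3\}\times H^2(S)$ of one of the following kinds.
\begin{itemize}
\item $r=1$ and $-K-B$ is ample.
\item $r\in\{2,3\}$, the surface $S$ is the blow-up of $F=\pp(V)$ at $m\ge0$ distinct points, with exceptional curves $E_1,\dots,E_m$, and $B=b-\sum E_i$. Here $V$ is a holomorphic bundle of rank $r$ over $C=\pp^{3-r}$. If $r=2$ we require $n:=\deg V+2\ge1$.
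\end{itemize}
A \emph{central datum} consists of $S$ and two caps $(r_\pm,B_\pm)$ such that $B_-+B_+$ is the class of a smooth holomorphic curve, possibly empty or disconnected. Two data are \emph{isomorphic} if they have the same $r_\pm$ and some isometry of $H^2$ matches $K$, $B_-$ and $B_+$.
\end{definition}

For $r=1$ we put $C=F=S$, $V=B^{-1}$ and $m=0$. For $r=2$ we have $-K_F=2b+nf$, where $f$ is the fiber class, and for $r=3$ we have $-K_F=3b$.

\begin{lemma}\label{caps}
Let $(r,B)$ be a cap and let $d$ be the degree of $B$.
\begin{enumerate}
\item The class $-K-B$ is the pullback of an ample class on $F$. In particular, the $E_i$ are exactly the exceptional classes orthogonal to it.
\item If $r=3$ then $d=K^2-6$, and if $r=2$ then $d=K^2-4-n$. In both cases $B^2=d-2$.
\item If $r=1$ and $b_2(S)\ge3$, then $-B$ is nef. So $d\le0$, with equality only if $B=0$.
\end{enumerate}
\end{lemma}

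\begin{proof}
For $r\ge2$, the class $-K-B=-K_F-b$ is a positive combination of the ample class $-K_F$ and the nef class $-K_F-rb$. This gives (1). Part (2) follows from the formulas for $K_F$ and from $K^2=K_F^2-m$. In (3), every $(-1)$-curve $E$ satisfies $1-B\cdot E=(-K-B)\cdot E\ge1$.
\end{proof}

\begin{lemma}\label{bound}
Let $(r_\pm,B_\pm)$ be caps on $S$, and let $Z\subset S$ be a symplectic surface, possibly empty, of class $B_-+B_+$.
\begin{enumerate}
\item If $K^2\le5$, then $Z$ is empty. If $K^2\le4$, then also $r_\pm=1$ and $B_\pm=0$.
\item Either all components of $Z$ are spheres, or $Z$ is one of the surfaces in Theorem \ref{known}(4).
\end{enumerate}
\end{lemma}

\begin{proof}
The area of $Z$ is $d_-+d_+$. If $S=X_k$, then every cap satisfies
\begin{equation}\label{dbound}
d\le\max(0,K^2-5).
\end{equation}
This follows from Lemma \ref{caps} except when $k=r=1$. In that case $B=\alpha h+\beta f$ with $\alpha\le1$ and $\beta\le0$, so $d=3\alpha+2\beta\le3$. If $K^2\le5$, we conclude that $d_\pm=0$, and (1) follows from Lemma \ref{caps}.

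Suppose that a component $Z_1$ has positive genus and degree $\delta$. Adjunction gives $Z_1^2\ge\delta>0$, and the Hodge index theorem gives $\delta^2\ge K^2Z_1^2$. Hence $d_-+d_+\ge\delta\ge K^2$, which by \eqref{dbound} excludes every $X_k$. On the two remaining surfaces $-K-B_\pm$ is ample. On $\pp^1\times\pp^1$ the bidegree of $B_\pm$ is therefore at most $(1,1)$, so $Z=Z_1$ has bidegree $(2,2)$. On $\pp^2$ the class of $Z$ is at most $4h$, and $Z$ is connected because any two components would intersect.
\end{proof}

\begin{proposition}\label{isotopy}
In the situation of Lemma \ref{bound}, $Z$ is Hamiltonian isotopic to a smooth holomorphic curve. Any two symplectic surfaces of class $B_-+B_+$ are Hamiltonian isotopic.
\end{proposition}

\begin{proof}
The smooth members of a linear system form a connected family, so the second claim follows from the first. By Theorem \ref{known}(4),(5), it remains to find an isotopy through symplectic surfaces when the components $Z_i$ are spheres. We use the usual argument of Gromov and McDuff \cite{Gr,McD1}. Let $\delta_i\ge1$ be the degree of $Z_i$, so that $Z_i^2=\delta_i-2$. Choose a tame $J_0$ making $Z$ holomorphic.

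If $\delta_i=1$, let $Z_i'$ be the $(-1)$-curve in the class of $Z_i$. Otherwise that class is nef, by positivity of intersections with the $J_0$-holomorphic representatives of the generators of the cone of curves. It is then base point free, since $K^2\ge6$ and so $S$ is toric. Let $Z_i'$ be a general member. It is smooth, it is connected because its class is big or has square $0$ and degree $2$, and it is rational by adjunction. The curves $Z_i'$ are distinct and have zero mutual intersections, so they are disjoint. Let $J_1$ be the complex structure of $S$.

Mark $\delta_i-1$ points on each $Z_i$ and on each $Z_i'$. Embedded spheres with these point constraints are automatically regular \cite{HLS}. So, after small isotopies at both ends, we may join the two configurations of points and almost complex structures by a generic path. Along such a path a simple sphere of degree $\delta$ meets at most $\delta-1$ marked points, because meeting $\delta$ of them has codimension two. Nonconstant spheres have positive degree, so a reducible or multiply covered rational curve of degree $\delta_i$ meets at most $\delta_i-2$ marked points.

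The space of spheres of class $Z_i$ through the assigned points is therefore compact. Its elements are embedded by adjunction, hence regular, so $Z_i$ extends to an isotopy along the whole path. This isotopy ends at $Z_i'$, since two distinct curves of this class cannot share $\delta_i-1>Z_i^2$ points. At each time the spheres with indices $i\ne j$ are disjoint or equal. Equality would force $\delta_i=\delta_j=2$ and give a sphere of degree two through two marked points, which was excluded.
\end{proof}

\begin{theorem}\label{extract}
Put $B_-=-e_{-1/2}$ and $B_+=e_{1/2}$. Then $M_0$ is symplectomorphic to a del Pezzo surface $S$, and $(S;r_-,B_-;r_+,B_+)$ is a central datum.
\end{theorem}

\begin{proof}
Letting $t\to0$ in \eqref{DH} gives $[\omega_0]=c_1(TM_0)$, so Theorem \ref{known}(1) provides $S$. We show that $(r,B)=(r_-,B_-)$ is a cap; reversing the action treats the other pair. If $r=1$, then $-K-B=[\omega_{-1}]$ is ample, because $\omega_{-1}$ is a deformation of $\omega_0$.

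Let $r\ge2$, and let $\nu$ be the normal bundle of the minimum $C$. For $-r<t\le-1$ we have $M_t\cong\pp(\nu)$ with Euler class $-b$. By wall-crossing, $M_0$ is a blow-up of $\pp(\nu)$ and $B=b-\sum E_i$. The classes $E_i$ are exceptional and orthogonal, so they contain disjoint $(-1)$-curves of $S$. Contracting these gives a del Pezzo surface $F$ with the same lattice and canonical class as $\pp(\nu)$.

If $r=3$, then $F=\pp^2$ and $b=h$. If $r=2$, then $C$ is a sphere because $b_1(S)=0$, and $-K_F=2b+nf$ with $n=\langle c_1(TM),C\rangle>0$. The class $f$ has square $0$ and degree $2$, so it is the fiber of a ruling of $F\in\{\pp^1\times\pp^1,X_1\}$. Since $b\cdot f=1$, we can write $(F,b)=(\pp(V),\OO(1))$.

Finally, $Z=B_-+B_+$ by wall-crossing, and Proposition \ref{isotopy} gives a smooth holomorphic curve in this class.
\end{proof}

The isomorphism class of this datum is an invariant of $M$. Reversing the action exchanges the two caps.

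\section{Classification of central data}\label{seclist}

\begin{theorem}\label{list}
Up to isomorphism and exchange of the caps, the number of central data is given by Table \ref{count}.
\end{theorem}

\begin{proof}
We assume $r_-\ge r_+$ and call $(r_-,r_+)$ the \emph{shape}.

\medskip\noindent\textbf{Case 1: $S=\pp^2$.}
The caps are $(1,jh)$ with $j\le2$, and $(3,h)$. The condition on a pair is $j_-+j_+\ge0$. This gives $5+3+1=9$ unordered pairs of shape $(1,1)$, four pairs of shape $(3,1)$, and one of shape $(3,3)$.

\medskip\noindent\textbf{Case 2: $S=\pp^1\times\pp^1$.}
We write classes as bidegrees $(\alpha,\beta)$. The only nontrivial isometry fixing $K$ swaps the entries. Smooth curves have the classes with $\alpha,\beta\ge0$. The caps have $\alpha,\beta\le1$ for $r=1$, and are $(1,a)$ or $(a,1)$ with $a\le0$ for $r=2$.
\begin{itemize}
\item Shape $(1,1)$. Each of $(\alpha_-,\alpha_+)$ and $(\beta_-,\beta_+)$ is one of $(1,1)$, $(0,0)$, $(1,0)$, $(0,1)$, $(1,-1)$, $(-1,1)$. There are $21$ unordered choices, and exchanging the caps fixes five. This leaves $13$.
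\item Shape $(2,1)$. Take $B_-=(1,a)$. Then $|\alpha_+|\le1$ and $(a,\beta_+)$ is $(0,0)$, $(0,1)$ or $(-1,1)$. This gives $9$.
\item Shape $(2,2)$. Either $B_-=B_+=(1,0)$, or $B_-=(1,a)$ and $B_+=(a',1)$ with $a,a'\in\{0,-1\}$ unordered. This gives $4$.
\end{itemize}

\medskip\noindent\textbf{Case 3: $S=X_1$.}
Write $(\alpha,\beta)$ for $\alpha h+\beta f$, so that $-K=(2,1)$ and the $(-1)$-curve is $(1,-1)$. No nontrivial isometry fixes $K$. Smooth curves have the classes with $\alpha,\beta\ge0$, and, if they contain the $(-1)$-curve, those with $\alpha\ge1$ and $\beta=-1$. The caps have $\alpha\le1$, $\beta\le0$ for $r=1$; $\alpha=1$, $\beta\le0$ for $r=2$; and $B=(0,1)$ for $r=3$. The pairs are as follows.
\[
\begin{array}{c|l|l|c}
\text{shape}&B_-&B_+&\text{number}\\ \hline
(1,1)&(1,0)&(1,0),\ (0,0),\ (-1,0),\ (1,-1),\ (0,-1)&7\\
&(0,0)&(0,0),\ (1,-1)&\\ \hline
(2,1)&(1,0)&(1,0),\ (0,0),\ (-1,0),\ (1,-1),\ (0,-1)&7\\
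&(1,-1)&(1,0),\ (0,0)&\\ \hline
(2,2)&(1,0)&(1,0),\ (1,-1)&2\\ \hline
(3,1)&(0,1)&(0,0),\ (0,-1),\ (1,0),\ (1,-1),\ (1,-2)&5\\ \hline
(3,2)&(0,1)&(1,0),\ (1,-1),\ (1,-2)&3\\ \hline
(3,3)&(0,1)&(0,1)&1
\end{array}
\]

\medskip\noindent\textbf{Case 4: $S=X_k$ with $k\ge2$.}
Each component of a smooth curve $Z$ has degree at least $1$ and square at least $-1$. So $Z=B_-+B_+$ must satisfy
\begin{equation}\label{test}
d_-+d_+\ge0,\qquad Z^2\ge-(d_-+d_+).
\end{equation}
By Lemma \ref{caps}(3), shape $(1,1)$ forces $B_\pm=0$. This gives one datum for each $k$.

Now let $r_-\ge2$, so that $k\le4$ by Lemma \ref{bound}. If $r_+=1$, then $B_+=0$ or $d_+\le-2$, because a nef class of degree one would have odd, hence positive, square, contrary to the Hodge index theorem. If $r_+\ge2$ and $d_-+d_+=0$, then $B_+=-B_-$, and $B_\pm^2=d_\pm-2$ gives $d_\pm=0$.

In the rest of this proof $h,E_1,\dots,E_k$ is the standard basis, and $f_i=h-E_i$. A \emph{root} is a class of degree $0$ and square $-2$. The caps with $r=2$ are the classes of degree at most $K^2-5$ which, for some conic bundle on $S$, meet a fiber once and each component of a singular fiber $0$ or $1$ times. Indeed, one obtains $F$ by contracting the components that are met once.

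\smallskip\noindent\emph{$k=2$.} The only symmetry swaps the indices. The cap with $r=3$ is $\ell=h-E_1-E_2$. The caps with $r=2$ are $f_j-af_i$ and $E_i-af_i$, where $\{i,j\}=\{1,2\}$ and $a\ge0$. Their degrees are $2-2a$ and $1-2a$, so only $a\le1$ can occur. The pairs $(B_-,B_+)$ satisfying \eqref{test} are
\[
\begin{array}{ll}
(3,2):&(\ell,f_1),\ (\ell,E_1);\\
(3,1):&(\ell,0);\\
(2,1):&(f_1,0),\ (E_1,0),\ (f_1,-f_1);\\
(2,2):&(f_1,f_1),\ (f_1,f_2),\ (f_1,E_1),\ (f_1,E_2),\ (f_1,f_2-f_1),\ (f_1,E_1-f_1),\\
&(E_1,E_2),\ (E_1,f_1-f_2),\ (f_1-f_2,f_2-f_1).
\end{array}
\]

\smallskip\noindent\emph{$k=3$.} The symmetries are those of the hexagon of $(-1)$-curves. The caps with $r=3$ are the roots $\pm\rho$, where $\rho=h-E_1-E_2-E_3$. For $r=2$ only the degrees $1$ and $0$ can occur. These caps are the six exceptional classes and the six roots $E_i-E_j$; the other roots $\pm\rho$ are orthogonal to all three conic classes $f_i$. The pairs satisfying \eqref{test} are
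\[
\begin{array}{ll}
(3,3):&(\rho,-\rho);\\
(3,2):&(\rho,E_1);\\
(2,1):&(E_1,0);\\
(2,2):&(E_1,h-E_1-E_2),\ (E_1,E_2),\ (E_1,h-E_2-E_3),\\
&(E_1,E_2-E_1),\ (E_1-E_2,E_2-E_1).
\end{array}
\]

\smallskip\noindent\emph{$k=4$.} Here $d_\pm=0$, so $r_\pm=2$ and $B_+=-B_-$ is a root. The Weyl group is transitive on the roots, and $E_1-E_2$ is a cap for the conic bundle $|f_1|$. This gives one datum.

\smallskip
In each pair listed in Case 4, the sum is base point free or is a sum of disjoint $(-1)$-curves and fibers. So each pair is a central datum.
\end{proof}

\begin{example}\label{extra}
Let $S^1$ act on $\pp^2$ with weights $(0,1,1)$, and blow up a point of the fixed line. The diagonal action on $\pp^1\times X_1$ is semifree. It has an isolated minimum, two fixed points at level $-1$, a sphere at level $0$, a point at level $1$, and a sphere at level $2$. Its datum is the pair $(\ell,E_1)$ of shape $(3,2)$ on $X_2$.

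This appears to be the type missing from the count of $18$, since the examples on $\pp^1\times X_1$ in \cite{Cho3} carry no cross-reference to \cite{Cho1}. We have not matched the lists entry by entry, and our count does not rely on such a comparison.
\end{example}

\section{Fano varieties with prescribed central data}\label{secfano}

\begin{theorem}\label{exist}
Every central datum is the datum of a K\"ahler Fano threefold with a holomorphic semifree Hamiltonian circle action.
\end{theorem}

\begin{proof}
\textbf{Construction.} Let $s_Z$ be a section of $B_-\otimes B_+$ cutting out a smooth curve $Z$, and put
\[
Y=\{(x,y)\in B_-\oplus B_+ : xy=s_Z\},\qquad \zeta\cdot(x,y)=(\zeta^{-1}x,\zeta y)\quad(\zeta\in\C^*).
\]
This is a smooth threefold with a projection $q:Y\to S$. The action is free off the curve $\{x=y=0\}\cong Z$, where the weights are $(1,0,-1)$. Choose Hermitian metrics and a large $R$. Outside a compact set, $Y$ is the disjoint union of $\{x\in B_-:|x|>R\}$ and $\{y\in B_+:|y|>R\}$.

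We close the first end using the cap $(r,B)=(r_-,B_-)$. Let $\C^*$ act on the compactification $\pp(V\oplus\OO)$ of $V$ by scaling $V$. The complement of the zero section $C$ is the total space of $\OO(1)$ over the divisor $F$ at infinity, with weight $-1$. Let $W$ be the blow-up of $\pp(V\oplus\OO)$ at the $m$ given points of $F$. Let $\Gamma_-\subset W$ be the union of $C$ and the proper transforms of the $m$ lines joining these points to $C$. Then $W\setminus\Gamma_-$ is the total space of $b-\sum E_i=B$ over $S$.

Thus $\{|x|>R\}$ is a punctured neighborhood of $\Gamma_-$ in the compact manifold $W$, and we use it to attach $\Gamma_-$ to $Y$. Doing the same at the other end, with the action reversed, gives a compact complex $\C^*$-manifold
\[
\hY=\Gamma_-\sqcup Y\sqcup\Gamma_+ .
\]
The fixed set in $\Gamma_-$ consists of $C$ and one point $p_i$, with weights $(1,1,-1)$, in each exceptional plane. As $\zeta\to0$, an orbit in $\{x\ne0\}$ over $z\in S$ tends to $p_i$ if $z\in E_i$, and to the image of $z$ in $C$ otherwise. The action on $\hY$ is free off the fixed set. Each nonconstant orbit has two limit points, and the sums of the weights at these two points differ.

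\smallskip\noindent\textbf{A multiple of $-K_{\hY}$ is base point free.} Off the fixed curve, $q$ is a submersion whose kernel is spanned by the generator $\xi$ of the action. So wedging with $\xi$ identifies $q^*(-K)$ with $-K_Y$ there, and hence on all of $Y$, since the curve has codimension two. Choose $N$ such that $-NK$ and $N(-K-B_\pm)$ are base point free. For $0\le j\le r$ and $\tau\in H^0(S,N(-K-jB))$, consider the section
\[
\tau\,x^{Nj}\in H^0(Y,-NK_Y).
\]
It extends to $\hY$. Across an end with $r_\pm\ge2$ this is Hartogs' theorem. If $r_\pm=1$, then $\xi$ vanishes along the divisor $\Gamma_\pm$ and contributes a zero of order $N$. This suffices, because $x$ has no pole along $\Gamma_+$, and has a simple pole along $\Gamma_-$, in which case $j\le1$.

The sections with $j=0$ have no common zero on $Y$. Let $p\in\Gamma_-$ be a fixed point, and let $j\in\{1,r\}$ be the sum of its weights. The class $N(-K-jB)$ is base point free if $j=1$. If $j=2$ or $3$, it equals $N(nf+\sum E_i)$ or $2N\sum E_i$, and has no base point off $\bigcup E_i$. In each case we can choose $\tau$ so that $\tau x^{Nj}$ is nonzero on an orbit tending to $p$.

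In coordinates linearizing the action at $p$, the frame $(\partial_1\wedge\partial_2\wedge\partial_3)^N$ transforms by the same character $\zeta^{Nj}$ as this section. Their ratio is constant along the orbit, so the section is nonzero at $p$. The same argument applies to $\Gamma_+$. The base locus of $-NK_{\hY}$ is closed, invariant and without fixed points, so it is empty.

\smallskip\noindent\textbf{Ampleness.} It suffices to show that the equivariant map defined by $|-NK_{\hY}|$ is finite. Otherwise, the closed invariant set of points at which the fiber has positive dimension contains a fixed point. The fiber through that point is invariant, and the weight of $-NK_{\hY}$ is the same at all its fixed points. So it contains no nonconstant orbit and lies in the fixed set. But $-K_{\hY}$ is ample on each fixed component: it restricts to $-K|_Z$ on $Z$, to $-K-B_\pm$ on an extremal divisor, and has degree $n>0$ on an extremal curve. This is a contradiction. Hence $\hY$ is projective and Fano.

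\smallskip\noindent\textbf{The datum of $\hY$.} An equivariant pluri-anticanonical embedding gives an invariant K\"ahler form of class $c_1$, for which the circle action is Hamiltonian. Its moment map $H$, normalized by Lemma \ref{balanced}, increases strictly along nonconstant $\R_{>0}$-orbits. Hence $H^{-1}(-1,1)\subset Y$, and $q$ identifies the reduced spaces at these levels with $S$. For $-1<t<0$, the level $H^{-1}(t)$ meets each $\R_{>0}$-orbit of $\{x\ne0\}=B_-\setminus0$ once. So the reduced form is K\"ahler on $S$, and $e_t=-B_-$. Likewise $e_t=B_+$ for $0<t<1$. The extrema have codimensions $r_\pm$ by construction.
\end{proof}

\section{Main Theorem}\label{secmain}

It remains to show that the datum determines the manifold.

\begin{theorem}\label{unique}
Two manifolds $M,M'$ as in Theorem \ref{main} with isomorphic central data are equivariantly symplectomorphic.
\end{theorem}

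Fix an isomorphism $\psi:H^2(M_0')\to H^2(M_0)$ of the data. By Lemma \ref{caps}(1) it matches the classes $E_i'$ and $E_i$ of each cap, after renumbering. At every level with four-dimensional reduced space, $H^2(M_t)$ is either $H^2(M_0)$ or the orthogonal complement of the $E_i$ of one cap. So $\psi$ restricts to isometries
\[
\psi_t:H^2(M_t')\to H^2(M_t).
\]
They preserve $c_1$ and the Euler classes by wall-crossing, and the symplectic classes by \eqref{DH}.

Call a diffeomorphism $\phi:(N,\sigma)\to(N',\sigma')$ \emph{almost symplectic} if $(1-s)\sigma+s\phi^*\sigma'$ is nondegenerate for all $s\in[0,1]$. On a compact manifold this is a $C^1$-open condition. We use two observations.
\begin{enumerate}
\item[(A)] An equivariant almost symplectic diffeomorphism $\Phi:M\to M'$ can be replaced by an equivariant symplectomorphism. Indeed, $\omega$ and $\Phi^*\omega'$ have the same first Chern class, so they are cohomologous by monotonicity, and the equivariant Moser argument applies.
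\item[(B)] Let $\Phi$ be an equivariant diffeomorphism with $H'\circ\Phi=H$. Then all the interpolated forms have moment map $H$. So $\Phi$ is almost symplectic at a non-fixed point exactly when the induced map of reduced spaces is. There is no condition on how fast that map varies with the level.
\end{enumerate}
Let $I$ be a relatively open interval in $H(M)$. An \emph{admissible map over $I$} is an equivariant almost symplectic diffeomorphism $H^{-1}(I)\to H'^{-1}(I)$ that preserves the moment maps and induces $\psi_t$ at each regular level.

\begin{lemma}\label{local}
Every $c\in H(M)$ has a neighborhood over which there is an admissible map.
\end{lemma}

\begin{proof}
By compactness, nondegeneracy only has to be checked along $H^{-1}(c)$.

Suppose first that $c$ is extremal, say the minimum. There is a unitary isomorphism of the normal bundles of the minima covering a symplectomorphism. For $r_-=3$ this is clear. For $r_-=2$, the equation $-K_F=2b+nf$ shows that $\psi$ preserves $n$ and $f$, so both spheres have area $n$ and normal degree $n-2$. For $r_-=1$, realize $\psi$ by Theorem \ref{known}(2) and note that the normal bundle has class $-B_-$. In the models of Section \ref{model}, this isomorphism preserves $H$ and is symplectic along the zero section. It induces $\psi_t$, because for $r_-\ge2$ it preserves the generators $b$ and, if $r_-=2$, $f$.

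Now let $c$ be non-extremal. By symmetry assume $c\le0$. Let $C,C'$ be the fixed sets at level $c$, possibly empty. Theorem \ref{known}(2) gives a symplectomorphism $\phi:M_c\to M_c'$ inducing $\psi_c$. After a Hamiltonian isotopy we have $\phi(C)=C'$. For $c=0$ this is Proposition \ref{isotopy}. For $c=-1$ we move finitely many points, sending the one that belongs to $E_i$ to the one that belongs to $E_i'$.

Next we make $\phi$ linear near $C$. Its normal derivative is a symplectic bundle map $U:V\otimes L\to V'\otimes L'$. By polar decomposition, composing $\phi$ with the flow of a cut-off fiberwise quadratic Hamiltonian makes $U$ unitary. Now $\phi$ and $U$ agree to first order along $C$, so a $C^1$-small perturbation makes them equal near $C$. The perturbed map $\phi$ is almost symplectic.

Since $\phi$ preserves the Euler class, it lifts to a bundle isomorphism $\tilde\phi:P_c\to P_c'$. Over $C$ this is a unitary map $U_L:L\to L'$. Near $C$, the lift differs from $(u,\hat w)\mapsto(Uu,U_L\hat w)$ by a circle-valued function equal to $1$ on $C$, so we can make the two agree near $C$. Define the unitary map $U_V$ by $U=U_V\otimes U_L$. Then the map $H^{-1}(c)\to H'^{-1}(c)$ induced by $\tilde\phi$ agrees near $C$ with
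\[
U_V\oplus U_L:V\oplus L\to V'\oplus L'.
\]
This linear map is equivariant, preserves $H$, and is symplectic along $C$.

Off the fixed sets, choose invariant vector fields $\eta,\eta'$ with $dH(\eta)=dH'(\eta')=1$ that correspond under $U_V\oplus U_L$ near $C$. Their flows extend $\tilde\phi$ to nearby levels outside a small neighborhood of $C$, and the extension agrees with $U_V\oplus U_L$ on the overlap. The resulting map $\Phi$ is a local diffeomorphism and is bijective on the compact level $c$. Hence it is a diffeomorphism over a small interval $I$. By (B) it is almost symplectic along $H^{-1}(c)$.

Finally, $H^{-1}(I)/S^1$ deformation retracts onto $M_c$, so $\Phi$ induces $\psi_c$ on the classes coming from $M_c$. The only other generators are the spheres $\{w=0\}$ above level $-1$, and $\Phi$ matches these as $\psi$ does.
\end{proof}

\begin{lemma}\label{splice}
Suppose that $K^2\ge5$, and let $\Phi,\Psi$ be admissible over a neighborhood of a regular value $a$. For small $\epsilon>0$ there is an admissible map equal to $\Phi$ below $a-\epsilon$ and to $\Psi$ above $a+\epsilon$.
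\end{lemma}

\begin{proof}
Let $\mathcal B$ be the space of bundle isomorphisms $P_a\to P_a'$ covering an almost symplectic diffeomorphism that induces $\psi_a$. We claim that $\mathcal B$ is path-connected. Given such a diffeomorphism $\phi$, the forms $\sigma_s=(1-s)\omega_a+s\phi^*\omega_a'$ are cohomologous, so there is an isotopy $g_s$ with $g_s^*\sigma_s=\omega_a$. Each $\phi\circ g_s$ is almost symplectic, since its segment of forms is the pullback of the segment from $\sigma_s$ to $\sigma_1$. Also $\phi\circ g_1$ is a symplectomorphism. Any two symplectomorphisms inducing $\psi_a$ are joined by a path, by Theorem \ref{known}(3). Paths of diffeomorphisms lift to the bundles, and the gauge group is connected because $H^1(M_a)=0$. This proves the claim.

Identify the nearby levels with $P_a$ and $P_a'$, so that $\Phi$ and $\Psi$ become families of bundle isomorphisms $\Phi_t$ and $\Psi_t$. Follow $\Phi_t$ from $t=a-\epsilon$ to $a$, then a fixed smooth path in $\mathcal B$ from $\Phi_a$ to $\Psi_a$, and then $\Psi_t$ from $t=a$ to $a+\epsilon$. If $\epsilon$ is small, compactness shows that every map on this route covers an almost symplectic map for every pair $(\omega_t,\omega_t')$ with $|t-a|\le\epsilon$. Parametrize the route smoothly by $[a-\epsilon,a+\epsilon]$, keeping the original parameter near the ends. By (B), the result is admissible.
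\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Suppose that $K^2\ge5$. Cover $H(M)$ by finitely many intervals from Lemma \ref{local}, and splice consecutive maps at regular values by Lemma \ref{splice}. This gives an admissible map $M\to M'$, and (A) applies.

Suppose that $K^2\le4$. By Lemma \ref{bound}, the fixed set consists of two four-dimensional extrema and the Euler class vanishes. The local models and the gradient flow then identify $M$ equivariantly with $S\times S^2$, with $H$ the height function. The forms $\omega_t$, $-1\le t\le1$, are cohomologous, so there is a smooth family of diffeomorphisms $g_t$ of $S$ with $g_t^*\omega_t=\omega_0$. The map $(z,p)\mapsto(g_{H(p)}(z),p)$ from the monotone product $(S,\omega_0)\times S^2$ to $M$ preserves $H$ and the reduced forms. It is symplectic at the fixed points, where $H$ determines the form on the normal line. By (B) and (A), $M$ is equivariantly symplectomorphic to this product. The same holds for $M'$, and $M_0\cong M_0'$ by Theorem \ref{known}(2).
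\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The manifold $M$ has a central datum by Theorem \ref{extract}. Theorem \ref{exist} gives a K\"ahler Fano threefold with a holomorphic Hamiltonian circle action and the same datum. By Theorem \ref{unique} the two are equivariantly symplectomorphic.

The same three theorems show that the types correspond bijectively to central data, up to isomorphism and exchange of the caps. By Theorem \ref{list}, their number is $(3+6+10)+21+(20+36)=19+21+56$.
\end{proof}

\end{document}
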